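\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\cw}{cw}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{oproblem}{Open Problem}
\newcommand{\clm}[2]{\medskip\noindent{\em Claim #1. #2}\par\noindent}

\title{Walls versus Clique-Width:\\ A Counterexample to the First-Order\\ Obstruction Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A standard way to show that a hereditary graph class has unbounded clique-width is to recover walls from its members by simple operations, such as vertex deletions and subgraph complementations.
Gajarsk\'y, Pilipczuk and Toru\'nczyk conjectured that this always succeeds once all first-order definable operations are allowed: every class of unbounded clique-width should transduce a subdivision of every wall.
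We disprove this conjecture.
Our graphs are obtained from cographs by attaching disjoint paths, and they have unbounded clique-width and bounded twin-width.
Nevertheless, every class that they transduce and that excludes a half-graph has bounded clique-width.
In particular, every class that they transduce and that excludes a biclique as a subgraph has bounded treewidth.
\end{abstract}

\section{Introduction}\label{s-intro}

The Grid Theorem of Robertson and Seymour~\cite{RS86} gives a single explanation for large treewidth: a graph class has unbounded treewidth if and only if its members contain, as subgraphs, subdivisions of arbitrarily large walls (hexagonal grids).
Clique-width takes over the role of treewidth for dense graphs.
For example, every problem expressible in monadic second-order logic with vertex-set quantifiers can be solved in polynomial time on classes of bounded clique-width~\cite{CMR00,OS06}.
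Much work has therefore gone into deciding which {\em hereditary} classes, that is, classes closed under vertex deletion, have bounded clique-width; see the survey~\cite{DJP19}.

Graphs of large clique-width need not contain a large wall as an induced subgraph, but walls keep appearing in them in disguise.
Boundedness of clique-width is unaffected by a bounded number of vertex deletions, subgraph complementations and bipartite complementations (see~\cite{KLM09}), and many proofs of unboundedness use these operations to turn members of a class into subdivided walls.

Dabrowski, Lozin and Paulusma~\cite{DLP16} carried this method over to the study of well-quasi-ordering by the induced subgraph relation.
They proved that the three operations preserve labelled well-quasi-orderability.
They also pointed out that one of their infinite antichains arises from cycles by the modification that had been applied to walls in~\cite{DHP19}.
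Their motivation was the question of Daligault, Rao and Thomass\'e~\cite{DRT10} of whether a well-quasi-ordered hereditary class must have bounded clique-width.
The answer is negative in general~\cite{LRZ18}, while Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT26} recently showed that it is positive for classes that remain well-quasi-ordered with two labels.
Behind this line of work lies a more basic question: are disguised walls the only reason for unbounded clique-width?

A very general notion of disguise is provided by {\em first-order transductions}.
A transduction takes a fixed number of copies of a graph, colours the vertices arbitrarily from a fixed palette, and defines new vertex and edge sets by fixed first-order formulas.
Passing to an induced subgraph is a transduction, and so is any bounded sequence of the three operations above.
Transductions preserve boundedness of clique-width~\cite{CE12}, so a class that transduces subdivisions of all walls has unbounded clique-width.
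Gajarsk\'y, Pilipczuk and Toru\'nczyk~\cite{GPT22} conjectured the converse; see also the survey of Pilipczuk~\cite{Pi25}.

\begin{conjecture}[\cite{GPT22}]\label{c-wall}
Every graph class of unbounded clique-width transduces a class that contains a subdivision of every wall.
\end{conjecture}

\noindent
A class is {\em weakly sparse} if it excludes some biclique~$K_{s,s}$ as a subgraph.
Conjecture~\ref{c-wall} is also phrased by saying that clique-width is the {\em dense analogue} of treewidth: a class should have bounded clique-width whenever all weakly sparse classes that it transduces have bounded treewidth.

Several results point towards the conjecture.
Courcelle and Oum~\cite{CO07} proved that every class of unbounded clique-width yields all grids if the formulas may use monadic second-order logic with a parity predicate.
Geelen, Kwon, McCarty and Wollan~\cite{GKMW23} proved a grid theorem for vertex-minors.
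Dawar and Sankaran~\cite{DS22} obtained grids in monadic second-order logic, without parity, from the minimal hereditary classes of unbounded clique-width known at the time.
For first-order logic itself, Ossona de Mendez, Pilipczuk and Siebertz~\cite{OPS25} proved the corresponding statement for shrub-depth, where the obstructions are paths.
Conjecture~\ref{c-wall} would also imply, for finite graphs, the conjecture of Seese~\cite{Se91} that a class with a decidable monadic second-order theory has bounded clique-width (see~\cite{Si26} for a recent discussion).

\subsection*{Our Results}

We show that Conjecture~\ref{c-wall} is false.
It remains false if walls are replaced by any other obstructions that are {\em stable}, meaning that they exclude some half-graph as a semi-induced subgraph (see Section~\ref{s-prelim}).

\begin{theorem}\label{t-main}
There is a hereditary graph class~$\cG$ such that:
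\begin{enumerate}[(i)]
\item $\cG$ has unbounded clique-width;
\item every stable class that~$\cG$ transduces has bounded clique-width;
\item every weakly sparse class that~$\cG$ transduces has bounded treewidth;
\item $\cG$ has bounded twin-width.
\end{enumerate}
\end{theorem}

\noindent
Subdivided walls have maximum degree~$3$ and unbounded treewidth, so (i) and~(iii) refute both formulations of the conjecture.
The class can also be chosen to consist of bipartite graphs or of split graphs (Corollary~\ref{c-split}).

Our graphs consist of a cograph and a collection of long disjoint paths, each joining two vertices of the cograph.
The vertices of the cograph are the leaves of a complete tree, and the clique-width is large because of a hidden grid.
Each row of this grid belongs to one level of the tree, and alternates between attached paths and routes through the nodes on that level.
Informally, in order to follow a row, a formula must pick out particular leaves below every node of its level.
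Colours allow this on a bounded number of levels.
We show that no colouring allows it on many levels at once, and that this leaves a cut of small rank below every node.

In Section~\ref{s-types} we develop the main tool, a result on first-order formulas in arbitrarily coloured cographs.
In Section~\ref{s-class} we define~$\cG$ and prove (i) and~(iv), and in Section~\ref{s-stable} we prove (ii) and~(iii).
Section~\ref{s-state} lists the cases of the conjecture that our example leaves undecided.

Some of the ingredients have precedents.
The hidden grid is a variant of the binary tiling of the hyperbolic plane, and it resembles the layered wheels of Sintiari and Trotignon~\cite{ST21}.
The need to represent the nodes of a tree by leaves is familiar from work on transducing decompositions, such as~\cite{CGKKK25}, where it is met by counting.
The obstacle that we exploit is similar in spirit to the absence of a definable choice function on the infinite binary tree~\cite{GS83}, although we do not use that theorem.

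\section{Preliminaries}\label{s-prelim}

All graphs are finite, simple and undirected.
Two disjoint vertex sets are {\em complete} ({\em anti-complete}) to each other if all (none) of the possible edges between them are present.
A vertex set~$X$ is a {\em module} if every vertex outside~$X$ is complete or anti-complete to~$X$.
A {\em cograph} is a graph that can be built from single vertices by disjoint unions and complete joins.

Ranks of matrices are taken over the field with two elements.
If the rows and columns of a matrix~$M$ are indexed by a set~$V$, then $M[X,Y]$ is the submatrix with rows~$X$ and columns~$Y$, and we write
\[
\rho_M(X)=\rk M[X,V\setminus X].
\]
Note that $\rho_M(X\cup Y)\leq \rho_M(X)+\rho_M(Y)$.
When~$M$ is the adjacency matrix of a graph~$G$, the number $\rho_M(X)$ is the {\em cut-rank} of~$X$.
The {\em rank-width} $\rw(G)$ is the least~$k$ such that~$V(G)$ can be recursively split into two non-empty parts, down to single vertices, so that every set obtained has cut-rank at most~$k$.
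We need only the following two facts about the clique-width~$\cw(G)$.

\begin{lemma}[\cite{OS06}]\label{l-os}
Every graph~$G$ satisfies $\rw(G)\leq\cw(G)\leq 2^{\rw(G)+1}-1$.
\end{lemma}

\begin{lemma}[\cite{GW00}]\label{l-gw}
Every weakly sparse class of bounded clique-width has bounded treewidth.
\end{lemma}

A {\em ladder} of length~$h$ in a $0,1$ matrix~$M$ consists of rows $x_1,\ldots,x_h$ and columns $y_1,\ldots,y_h$ such that $M(x_i,y_j)=1$ for $i<j$ and $M(x_i,y_j)=0$ for $i>j$.
A graph class is {\em stable} if, for some~$h$, none of its adjacency matrices has a ladder of length~$h$.
This property is also called edge-stability, and it is equivalent to excluding a semi-induced half-graph.

We record two observations.
First, rows (or columns) of a ladder whose indices differ by at least~$2$ are distinct.
A ladder of length~$4s$ in an adjacency matrix therefore gives a subgraph~$K_{s,s}$, so weakly sparse classes are stable.
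Second, in a ladder only the last row and the first column can be zero.
Hence, if a matrix has no ladder of length~$h$, then adding zero rows and columns creates no ladder of length $h+2$.

\subsection*{Transductions and Types}

A {\em palette} is a finite set of unary predicates, and a {\em colouring} of a graph interprets them as arbitrary sets of vertices.
All formulas are first-order and may use equality, adjacency and the predicates of the palette.
In a coloured graph, a formula $\varphi(x,y)$ defines the matrix~$M_\varphi$ whose entry in position $(u,v)$ is~$1$ if and only if $\varphi(u,v)$ holds.

A {\em transduction} consists of a palette, an integer $t\geq 1$ and formulas $\delta_i(x)$ and $\varphi_{ij}(x,y)$ for $1\leq i,j\leq t$.
Given a colouring of a graph~$G$, it produces the graph whose vertices are the pairs $(v,i)$ for which $\delta_i(v)$ holds, with $(u,i)$ adjacent to $(v,j)$ if and only if $\varphi_{ij}(u,v)$ holds (provided this relation is symmetric and irreflexive).
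A class~$\cC$ {\em transduces} a class~$\cD$ if a single transduction produces every graph of~$\cD$, up to isomorphism, from some colouring of some graph of~$\cC$.
This is the usual normal form for transductions with copying, and transductions are closed under composition; see~\cite{CE12,Pi25}.

Let~$A$ be a non-empty coloured graph and let~$\bar a$ be a tuple of its vertices.
The {\em $q$-type} $\tp_q(A,\bar a)$ is the set of formulas of quantifier rank at most~$q$ that~$\bar a$ satisfies in~$A$.
For the empty tuple we write $\tp_q(A)$, and we put
\[
\Theta_q(A)=\{\tp_q(A,v)\mid v\in V(A)\}.
\]
We use the following standard facts~\cite{Li04}.
For a fixed palette and a fixed length of tuples, there are finitely many $q$-types.
The type $\tp_{q+1}(A)$ and the set $\Theta_q(A)$ determine each other.
Two $q$-types are equal if and only if Duplicator wins the corresponding $q$-round Ehrenfeucht--Fra\"iss\'e game, and she wins this game on any two finite linear orders with at least~$2^q$ elements each.
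The $q$-type of a tuple in a disjoint union is determined by the $q$-types of its parts in the summands.

We write $B_r(u)$ for the set of vertices at distance at most~$r$ from~$u$.
The next lemma is Gaifman's locality theorem, in the form that it takes once all sentences have been replaced by their truth values in a given graph.

\begin{lemma}[\cite{Ga82}]\label{l-gaifman}
For every finite set~$\Phi$ of formulas $\varphi(x,y)$ there are integers $r$ and~$q_0$ with the following property.
For every coloured graph~$G$ and every $\varphi\in\Phi$ there is a formula $\varphi'(x,y)$ of quantifier rank at most~$q_0$ such that, for all vertices $u,v$, the formula $\varphi(u,v)$ holds in~$G$ if and only if $\varphi'(u,v)$ holds in $G[B_r(u)\cup B_r(v)]$.
\end{lemma}

\section{Types in Coloured Cographs}\label{s-types}

For coloured graphs $A_0,\ldots,A_3$, let $C(A_0,A_1,A_2,A_3)$ be obtained from their disjoint union by making~$A_i$ complete to~$A_j$ whenever $i$ and~$j$ have different parity.
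In other words, we substitute the four graphs for the vertices of a $4$-cycle.

Let $\Sigma=\{0,1,2,3\}$.
For $n\geq 1$, let~$Q_n$ be the graph on~$\Sigma^n$ in which two distinct words are adjacent if and only if their letters in the first position where they differ have different parity.
This graph is a connected cograph.
From now on, a {\em word} is a word over~$\Sigma$ of length at most~$n$.
We write $v\preceq w$ if~$v$ is a prefix of~$w$, and $v\prec w$ if it is a proper prefix.
Words of equal length are compared by the lexicographic order~$\leq$.
The {\em cell} of a word~$w$ is
\[
[w]=\{x\in\Sigma^n\mid w\preceq x\}.
\]
Every cell is a module of~$Q_n$.

Throughout this section $Q_n$ carries an arbitrary colouring from a fixed palette, and $Q[w]$ denotes the coloured subgraph induced by~$[w]$.
Thus
$Q[w]=C(Q[w0],Q[w1],Q[w2],Q[w3])$ whenever $|w|<n$.
No constant in this section depends on~$n$ or on the colouring.

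\subsection{Finding Uniform Cells}

\begin{lemma}\label{l-comp}
Let $q\geq 0$ and $N=2^q$.
\begin{enumerate}[(i)]
\item The $q$-type of a tuple in $C(A_0,A_1,A_2,A_3)$ is determined by which~$A_i$ contains each entry, together with the $q$-types of the four (possibly empty) subtuples in $A_0,\ldots,A_3$.
\item Let $\tau=\tp_q(B)$. The map~$f_\tau$ that sends $\tp_q(A,\bar a)$ to $\tp_q(C(A,B,B,B),\bar a)$ is well defined, depends only on~$\tau$, and satisfies $f_\tau^{N+1}=f_\tau^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), Duplicator plays the four games independently.
This also shows that~$f_\tau$ is well defined and depends only on~$\tau$.

If we apply the operation $A\mapsto C(A,B,B,B)$ a total of~$m$ times, we obtain a graph consisting of~$A$ and~$m$ identical layers, each made of three copies of~$B$.
A vertex of a layer is either complete or anti-complete to the union of~$A$ and all earlier layers, depending only on which of the three copies contains it.
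Now compare $m=N$ with $m=N+1$.
Duplicator answers a move in~$A$ with the same vertex.
She answers a move in a layer with the corresponding vertex of the layer prescribed by a winning strategy on the linear orders of sizes $N$ and $N+1$.
This wins the $q$-round game.\qed
\end{proof}

We will use two consequences of Lemma~\ref{l-comp}.
Since the $4$-cycle is vertex-transitive, if $Q[v0],\ldots,Q[v3]$ all have $q$-type~$\tau$, then
\begin{equation}\label{e-step}
\tp_q(Q[v],\bar x)=f_\tau\bigl(\tp_q(Q[va],\bar x)\bigr)
\quad\text{for all $a\in\Sigma$ and all $\bar x$ in $[va]$.}
\end{equation}
Moreover, applying Lemma~\ref{l-comp}(i) at every proper prefix of a fixed word~$w$ shows that, for~$\bar x$ inside~$[w]$ and~$\bar y$ outside~$[w]$,
\begin{equation}\label{e-context}
\tp_q(Q_n,\bar x\bar y)\ \text{ is determined by }\ \tp_q(Q[w],\bar x)\ \text{ and }\ \bar y.
\end{equation}

\begin{definition}
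A word~$w$ is {\em $(q,d)$-uniform} if $|w|+d\leq n$ and $\tp_q(Q[wu])=\tp_q(Q[w])$ for all words~$u$ with $|u|\leq d$.
\end{definition}

\begin{lemma}\label{l-fixed}
Suppose that~$w$ is $(q,2^q+1)$-uniform.
Then $\tp_q(Q[w],x)=\tp_q(Q[wa],x)$ for all $a\in\Sigma$ and all $x\in[wa]$.
\end{lemma}

\begin{proof}
Let $N=2^q$ and $\tau=\tp_q(Q[w])$.
Let~$v$ be the prefix of~$x$ of length $|w|+N+1$, and let $\sigma=\tp_q(Q[v],x)$.
By~\eqref{e-step}, the two types are $f_\tau^{N+1}(\sigma)$ and $f_\tau^N(\sigma)$.
They are equal by Lemma~\ref{l-comp}(ii).\qed
\end{proof}

Lemma~\ref{l-fixed} says that, as we descend through a uniform region, the set of vertex types can only shrink.
This suggests the following potential.
Let $\varepsilon(w)=1$ if $|w|<n$ and $\varepsilon(w)=0$ if $|w|=n$, and let
\[
\pi_q(w)=\bigl(\varepsilon(w),\,|\Theta_0(Q[w])|,\,\ldots,\,|\Theta_{q-1}(Q[w])|\bigr).
\]
We compare these vectors lexicographically.
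The number of values that~$\pi_q$ can take is bounded in terms of~$q$ and the palette.
As $\pi_q(w)$ is determined by $\varepsilon(w)$ and $\tp_q(Q[w])$, we have
\begin{equation}\label{e-same}
\pi_q(wa)=\pi_q(w)\ \text{ for all $a\in\Sigma$ whenever $w$ is $(q,2)$-uniform.}
\end{equation}
We say that~$w$ is {\em $(q,D)$-minimal} if $|w|<n$ and $\pi_q(wu)\geq\pi_q(w)$ for every word~$wu$ with $|u|\leq D$.

\begin{lemma}\label{l-minimal}
For all $q,d\geq 0$ there is an integer $D(q,d)\geq d$ such that every $(q,D(q,d))$-minimal word is $(q,d)$-uniform.
\end{lemma}

\begin{proof}
We use induction on~$q$.
All non-empty coloured graphs have the same $0$-type, and the coordinate~$\varepsilon$ ensures that a $(0,d)$-minimal word~$w$ satisfies $|w|+d<n$.
So we may take $D(0,d)=d$.

Assume that the lemma holds for~$q$, and let $E=D(q,2^q+1)$.
Let~$w$ be $(q+1,E)$-minimal and let $a\in\Sigma$.
Since~$\pi_q$ is an initial segment of~$\pi_{q+1}$, the word~$w$ is $(q,E)$-minimal, and hence $(q,2^q+1)$-uniform.
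Lemma~\ref{l-fixed} gives
\[
\Theta_q(Q[wa])\subseteq\Theta_q(Q[w]).
\]
By~\eqref{e-same} we have $\pi_q(wa)=\pi_q(w)$.
A proper inclusion would therefore give $\pi_{q+1}(wa)<\pi_{q+1}(w)$, contradicting minimality.
So the two sets are equal.
It follows that
\[
\tp_{q+1}(Q[wa])=\tp_{q+1}(Q[w])\quad\text{and}\quad\pi_{q+1}(wa)=\pi_{q+1}(w).
\]
The second equality shows that if~$w$ is $(q+1,E+d)$-minimal for some $d\geq 1$, then each~$wa$ is $(q+1,E+d-1)$-minimal.
Repeating the argument~$d$ times, we find that such a word~$w$ is $(q+1,d)$-uniform.
Hence we may take $D(q+1,d)=E+d$.\qed
\end{proof}

\subsection{Cutting a Cell}

For the rest of this section we fix~$q$ and put $N=2^q$.
Let $z\in\Sigma^n$.
A word $v\prec z$ is {\em regular for~$z$} if $v1\preceq z$ and~$v$ is $(q+1,N+1)$-uniform.

\begin{lemma}\label{l-steer}
There is a constant~$c$, depending only on~$q$ and the palette, such that every cell~$[w]$ contains a vertex~$z$ with the following property: all but at most~$c$ of the words~$v$ with $w\preceq v\prec z$ are regular for~$z$.
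\end{lemma}

\begin{proof}
Let $D=D(q+1,N+1)$.
Starting from $v=w$, we extend~$v$ until it has length~$n$.
If~$v$ is $(q+1,D)$-minimal, we append the letter~$1$.
In this case~$v$ is $(q+1,N+1)$-uniform by Lemma~\ref{l-minimal}, so it will be regular for the final word, and~$\pi_{q+1}$ does not change, by~\eqref{e-same}.
Otherwise we append at most~$D$ letters so that~$\pi_{q+1}$ decreases.
The number of steps of the second kind is less than the number~$K$ of possible values of~$\pi_{q+1}$.
So we may take $c=DK$.\qed
\end{proof}

We call a vertex~$z$ as in Lemma~\ref{l-steer} a {\em cut point} of~$w$.
It divides~$[w]$ into the sets $[w]_{\leq z}=\{x\in[w]\mid x\leq z\}$ and $[w]_{>z}=[w]\setminus[w]_{\leq z}$.
These sets may have large cut-rank in~$Q_n$.
However, their rank is small in every definable matrix without long ladders.

\begin{lemma}\label{l-cut}
For every~$h$ there is a constant~$c'$, depending only on $h$, $q$ and the palette, such that the following holds.
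Let $\psi(x,y)$ be a formula of quantifier rank at most~$q$ whose matrix $M=M_\psi$ in~$Q_n$ has no ladder of length~$h$.
If~$z$ is a cut point of~$w$, then $\rho_M([w]_{\leq z})\leq c'$ and $\rho_M([w]_{>z})\leq c'$.
\end{lemma}

\begin{proof}
Let~$p$ be the number of $q$-types of single vertices.
By~\eqref{e-context}, every cell~$[v]$ satisfies $\rho_M([v])\leq p$.
Let $X,Y$ be the sets $[w]_{\leq z}$ and $[w]_{>z}$, in either order.
Since $\rho_M(X)\leq\rk M[X,Y]+p$, it suffices to bound the rank of $M[X,Y]$.

Let $w=v_0\prec v_1\prec\cdots\prec v_m=z$ be all the words between~$w$ and~$z$.
If $x\in X$ and $y\in Y$, then~$z$ lies between~$x$ and~$y$ in the lexicographic order, so their longest common prefix $x\wedge y$ is one of $v_0,\ldots,v_{m-1}$.
Let~$M_i$ be obtained from $M[X,Y]$ by replacing with~$0$ every entry $(x,y)$ with $x\wedge y\neq v_i$.
Then
\[
M[X,Y]=M_0+\cdots+M_{m-1}.
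\]
Splitting the non-zero rows of~$M_i$ among the four cells $[v_is]$, $s\in\Sigma$, shows that $\rk M_i\leq 4p$.

The indices~$i$ for which~$v_i$ is regular for~$z$ form at most $c+1$ maximal intervals.
Let $\{a,\ldots,b\}$ be such an interval with at least $N+h$ elements.
By uniformity, the graphs $Q[v_i]$ and $Q[v_is]$ with $a\leq i\leq b$ and $s\in\Sigma$ all have the same $(q+1)$-type.
So they have a common $q$-type~$\tau$ and a common set~$\Theta$ of $q$-types of vertices.
For $x\in[v_a]$, let $\sigma(x)=\tp_q(Q[v_a],x)$.
Repeated use of Lemma~\ref{l-fixed} gives
\begin{equation}\label{e-sigma}
\sigma(x)=\tp_q(Q[v_is],x)\quad\text{whenever $a\leq i\leq b$, $s\in\Sigma$ and $x\in[v_is]$.}
\end{equation}
In particular, $\sigma$ takes every value of~$\Theta$ on each of these cells~$[v_is]$.
Let $e(x,y)$ be~$1$ if $x$ and~$y$ are adjacent in~$Q_n$, and~$0$ otherwise.

\clm{1}{There is a function $g:\Theta\times\Theta\times\{0,1\}\to\{0,1\}$ such that $M(x,y)=g(\sigma(x),\sigma(y),e(x,y))$ for all $x,y\in\Sigma^n$ with $x\wedge y\in\{v_{a+N},\ldots,v_b\}$.}
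Let $x\wedge y=v_i$.
The automorphisms of the $4$-cycle act transitively on ordered pairs of adjacent vertices, and also on ordered pairs of distinct non-adjacent vertices.
By Lemma~\ref{l-comp}(i) and~\eqref{e-sigma}, the type $\theta=\tp_q(Q[v_i],x,y)$ therefore depends only on $\sigma(x)$, $\sigma(y)$ and $e(x,y)$, and not on~$i$.
By~\eqref{e-step} and Lemma~\ref{l-comp}(ii),
\[
\tp_q(Q[v_a],x,y)=f_\tau^{\,i-a}(\theta)=f_\tau^N(\theta).
\]
By~\eqref{e-context}, this type determines $M(x,y)$, which proves the claim.

\clm{2}{The function~$g$ does not depend on its third argument.}
Suppose that $g(\alpha,\beta,0)\neq g(\alpha,\beta,1)$.
For each $i\in\{a+N,\ldots,b\}$, choose $x_i\in[v_i0]$ with $\sigma(x_i)=\alpha$ and $y_i\in[v_i3]$ with $\sigma(y_i)=\beta$.
Recall that $v_{i+1}=v_i1$.
If $i<j$, then $x_i\in[v_i0]$ and $y_j\in[v_i1]$, so $e(x_i,y_j)=1$.
If $i>j$, then $x_i\in[v_j1]$ and $y_j\in[v_j3]$, so $e(x_i,y_j)=0$.
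By Claim~1, these rows and columns, in this order or in the reverse order, form a ladder in~$M$ of length at least~$h$.
This contradiction proves the claim.

\medskip
\noindent
We may now write $g(\alpha,\beta)$ for $g(\alpha,\beta,0)$.
For $i\geq a$, let~$K_i$ be the $X\times Y$ matrix whose entry $(x,y)$ is $g(\sigma(x),\sigma(y))$ if $x,y\in[v_i]$, and~$0$ otherwise.
It has at most~$p$ distinct non-zero rows.
By Claims 1 and~2,
\[
M_{a+N}+\cdots+M_b=K_{a+N}-K_{b+1},
\]
and this matrix has rank at most~$2p$.

Consequently, for every maximal interval of regular indices, long or short, the sum of the corresponding matrices~$M_i$ has rank at most $4p(N+h)+2p$.
There are at most~$c$ other indices, so
$\rk M[X,Y]\leq 4pc+(c+1)\bigl(4p(N+h)+2p\bigr)$.\qed
\end{proof}

\section{A New Class of Unbounded Clique-Width}\label{s-class}

The {\em centre} of a word~$w$ is the vertex $\mu(w)=w1^{n-|w|}$ of~$Q_n$.
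If $w\neq 3^{|w|}$, then~$w^+$ denotes the next word of the same length in the lexicographic order.
Let~$u$ be a word that ends in~$3$ and is not~$3^{|u|}$, so that~$u^+$ ends in~$0$.
We call the pair
\[
\{\mu(u),\mu(u^+)\}
\]
a {\em link} of {\em level}~$|u|$.
For example, when $n=3$, the links of level~$2$ are $\{031,101\}$, $\{131,201\}$ and $\{231,301\}$.
A word that does not end in~$1$ can be recovered from its centre, so the links are pairwise disjoint.
Note also that
\begin{equation}\label{e-link}
\text{a link of level at most $|w|$ can meet $[w]$ only in $\mu(w)$.}
\end{equation}

\begin{definition}
The graph~$G_n$ is obtained from~$Q_n$ by joining the two ends of every link by a path with~$2n$ new internal vertices.
The class~$\cG$ consists of all induced subgraphs of the graphs~$G_n$, $n\geq 1$.
\end{definition}

We call the new paths the {\em attached paths}.
If~$x$ is an end of a link, then its {\em stalk} $S(x)$ consists of~$x$ and the~$n$ internal vertices of its attached path that come first when we start from~$x$.
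For every other $x\in\Sigma^n$ we put $S(x)=\{x\}$.
The stalks partition~$V(G_n)$.
For $I\subseteq\Sigma^n$ we write $S(I)=\bigcup_{x\in I}S(x)$.

Let~$T$ be the rooted tree of all words, in which the children of~$w$ are $w0,\ldots,w3$.
Its leaves are the vertices of~$Q_n$.
We first show that a cut of small rank in~$Q_n$ is a cut of small order in~$T$.

\begin{lemma}\label{l-tree}
Let $A\subseteq\Sigma^n$ have cut-rank~$r$ in~$Q_n$, and let $B=\Sigma^n\setminus A$.
Then~$T$ contains at most~$76r$ vertex-disjoint paths from~$A$ to~$B$.
\end{lemma}

\begin{proof}
If $r=0$, then $A$ or~$B$ is empty, as~$Q_n$ is connected.
Otherwise, let~$M$ be the adjacency matrix of~$Q_n$, choose a non-singular $r\times r$ submatrix $M[A_0,B_0]$ of $M[A,B]$, and put $R=A_0\cup B_0$.
Since $M[A,B]=M[A,B_0]\,M[A_0,B_0]^{-1}M[A_0,B]$, we have the following property.
\begin{itemize}
\item[$(*)$] Whether $x\in A$ and $y\in B$ are adjacent depends only on their neighbourhoods in~$R$.
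\end{itemize}
Let~$T_R$ be the subtree of~$T$ formed by the prefixes of the words in~$R$.
It has~$2r$ leaves and fewer than~$2r$ {\em forks}, that is, nodes with at least two children in~$T_R$.
Its remaining nodes form fewer than~$4r$ maximal downward paths, which we call {\em segments}.

\clm{1}{If the cell $[wa]$ meets both $A$ and~$B$, then $w\in T_R$.}
Otherwise~$[w]$ is a module disjoint from~$R$, so by~$(*)$ the sets $[w]\cap A$ and $[w]\cap B$ are complete or anti-complete to each other.
But $[w]\setminus[wa]$ contains a vertex that is complete to~$[wa]$ and a vertex that is anti-complete to~$[wa]$.
The first gives an edge between these two sets and the second gives a non-edge, a contradiction.

\medskip
\noindent
Let~$J$ be a subpath of a segment.
Let~$w$ be its top node, and let~$w'$ be the child in~$T_R$ of its bottom node.
The {\em ring} of~$J$ is the set $[w]\setminus[w']$.
We say that~$J$ is {\em mixed} if its ring meets both $A$ and~$B$.

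\clm{2}{No segment has five pairwise disjoint mixed subpaths.}
Fix a vertex $z\in R$ below the segment.
Call a vertex in the ring of the whole segment {\em positive} if it is adjacent to~$z$, and {\em negative} otherwise.
As cells are modules, vertices of the same sign have the same neighbourhood in~$R$.
For the same reason, given two disjoint subpaths, a vertex in the ring of the higher one is adjacent to a vertex in the ring of the lower one if and only if the former vertex is positive.

The ring of every subpath contains vertices of both signs.
So the ring of a mixed subpath contains a positive vertex and a negative vertex on opposite sides of the partition $(A,B)$.
If there are five disjoint mixed subpaths, then for three of them the chosen positive vertices lie on the same side, say in~$A$.
Number these three from top to bottom.
We obtain positive vertices $x_1,x_3\in A$ in the first and third rings, and a negative vertex $y_2\in B$ in the second.
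Then~$y_2$ is adjacent to~$x_1$ but not to~$x_3$, which contradicts~$(*)$.

\medskip
\noindent
Now consider a family of disjoint paths in~$T$ from~$A$ to~$B$.
At most~$12r$ of them contain a leaf of~$T_R$, a fork or a child of a fork.
To every other path~$P$ we assign a subpath~$J(P)$ of a segment.
If~$P$ meets~$T_R$, let $J(P)=P\cap T_R$.
Otherwise let~$J(P)$ consist of the parent of the top node of~$P$, which lies in~$T_R$ by Claim~1.
In both cases the ends of~$P$ lie in the ring of~$J(P)$, so~$J(P)$ is mixed.

A node of a segment belongs to~$J(P)$ only if~$P$ contains this node or one of its three children outside~$T_R$.
So it does so for at most four paths~$P$.
A family of intervals that covers each point at most four times can be partitioned into four families of pairwise disjoint intervals.
By Claim~2, at most~$16$ paths are therefore assigned to each segment.
In total there are at most $12r+16\cdot 4r=76r$ paths.\qed
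\end{proof}

\begin{theorem}\label{t-lower}
For $n\geq 4$ we have $\cw(G_n)\geq\rw(G_n)\geq\lfloor n/2\rfloor/918$.
\end{theorem}

\begin{proof}
Let~$F$ be the auxiliary graph on~$\Sigma^n$ whose edges are the links and all pairs of the forms
\[
\{\mu(w0),\mu(w3)\}\qquad\text{and}\qquad\{\mu(w0),\mu(w00)\}.
\]
We call the latter {\em tree pairs}.

\clm{1}{If $Z\subseteq V(G_n)$ has cut-rank at most~$r$ in~$G_n$, then at most~$306r$ edges of~$F$ have exactly one end in~$Z$.}
For every link with exactly one end in~$Z$, choose an edge of its attached path with exactly one end in~$Z$, and an end of this edge that is an internal vertex of the path.
At least half of the chosen vertices lie on the same side of the cut.
An internal vertex has neighbours only on its own path, so the corresponding edges give an identity submatrix of the matrix of the cut.
Hence there are at most~$2r$ such links.

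For a word~$u$ that ends in $0$ or~$3$, let $L(u)=\{u,u1,u11,\ldots,\mu(u)\}$.
These sets are pairwise disjoint.
The path in~$T$ between the ends of a tree pair has node set $\{w\}\cup L(w0)\cup L(w3)$ or $L(w0)\cup L(w00)$.
Each set~$L(u)$ is used by at most three tree pairs, so each node of~$T$ lies on at most four of these paths.
By Lemma~\ref{l-tree} and Menger's theorem, some set of at most~$76r$ nodes meets every path in~$T$ from $\Sigma^n\cap Z$ to $\Sigma^n\setminus Z$.
So at most~$304r$ tree pairs have exactly one end in~$Z$, and the claim follows.

\medskip
\noindent
Let $k=\lfloor n/2\rfloor$.
For $k<j\leq 2k$, the centres of the words of length~$j$ that end in $0$ or~$3$, taken in lexicographic order, form a path in~$F$ that alternates between tree pairs and links.
We call these~$k$ disjoint paths the {\em rows}.
For each word~$w$ of length~$k$, the vertices $\mu(w0),\mu(w00),\ldots,\mu(w0^k)$ form a path in~$F$ that meets every row.
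We call these~$4^k$ disjoint paths the {\em columns}.

Mark one vertex in each row, and take a recursive splitting of~$V(G_n)$ of width $r=\rw(G_n)$.
By repeatedly passing to a part that has at least half of the current marked vertices, we find a set~$Z$ of cut-rank at most~$r$ that contains between $k/3$ and $2k/3$ marked vertices.
Suppose that fewer than~$k/3$ edges of~$F$ have exactly one end in~$Z$.
Then some row lies inside~$Z$ and some row lies outside~$Z$.
So every column contains an edge with exactly one end in~$Z$, a contradiction.
By Claim~1 we conclude that $306r\geq k/3$.
Lemma~\ref{l-os} completes the proof.\qed
\end{proof}

We end this section with twin-width~\cite{BKTW22}.
A partition of the vertex set of a graph has {\em degree} at most~$d$ if each part is complete or anti-complete to all but at most~$d$ of the other parts.
A graph has {\em twin-width} at most~$d$ if we can pass from the partition into single vertices to the partition with one part, merging two parts at a time, through partitions of degree at most~$d$.

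\begin{lemma}\label{l-tww}
Every graph in~$\cG$ has twin-width at most~$19$.
\end{lemma}

\begin{proof}
It suffices to consider~$G_n$.
For $0\leq j\leq n$, let~$\mathcal{R}_j$ be the partition formed by the cells~$[w]$ and the non-empty sets $S([w])\setminus[w]$, where $|w|=j$.
We reach~$\mathcal{R}_n$ through partitions of degree at most~$2$ by merging the internal vertices of each stalk in their order along the path.

In~$\mathcal{R}_j$, the cell~$[w]$ is complete or anti-complete to every other part except possibly $S([w])\setminus[w]$.
A link of level greater than~$j$ joins equal or consecutive cells of~$\mathcal{R}_j$, and by~\eqref{e-link} at most one further link meets~$[w]$.
So~$\mathcal{R}_j$ has degree at most~$4$.
Each part of~$\mathcal{R}_j$ is a union of at most four parts of~$\mathcal{R}_{j+1}$, so every partition between the two has degree at most $5\cdot 4-1=19$.
Finally, $\mathcal{R}_0$ has at most two parts.\qed
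\end{proof}

\section{Stable Transductions of the New Class}\label{s-stable}

Many links cross the boundary between two consecutive cells, so we cannot decompose~$G_n$ along cells.
Instead, we cut through every cell at a cut point and join up the neighbouring pieces.
Almost all of the remaining letters of a cut point are equal to~$1$, and this ensures that few links pass over it.

\begin{lemma}\label{l-partitions}
Fix a palette and integers $q$ and~$h$, and let $c$ and~$c'$ be as in Lemmas~\ref{l-steer} and~\ref{l-cut}.
For every~$n$ and every colouring of~$Q_n$ there are partitions $\cP_0,\ldots,\cP_n$ of~$\Sigma^n$ such that:
\begin{enumerate}[(i)]
\item $\cP_0$ has at most two parts, every part of~$\cP_j$ with $j<n$ is a union of at most eight parts of~$\cP_{j+1}$, and the parts of~$\cP_n$ are single vertices;
\item for every part~$I$ of every~$\cP_j$, at most $2c+2$ links have exactly one end in~$I$;
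\item for every part~$I$ of every~$\cP_j$, we have $\rho_{M_\psi}(I)\leq 2c'$ whenever $\psi(x,y)$ has quantifier rank at most~$q$ and~$M_\psi$ has no ladder of length~$h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using Lemma~\ref{l-steer}, we choose a cut point~$z(w)$ of every word~$w$, in order of increasing length.
A cut point of~$w$ that lies in~$[wa]$ is also a cut point of~$wa$.
So we may require that $z(wa)=z(w)$ whenever $z(w)\in[wa]$.

Let~$\cP_j$ be the partition of~$\Sigma^n$ into the intervals obtained by cutting the lexicographic order immediately after every vertex~$z(w)$ with $|w|=j$.
Each part has the form
\[
I=[w]_{>z(w)}\cup[w^+]_{\leq z(w^+)},
\]
except that only one of the two terms is present for a part at either end of the order.
By our choice of cut points, $\cP_{j+1}$ refines~$\cP_j$.
The set $[w]\cup[w^+]$ contains only six vertices~$z(u)$ with $|u|=j+1$ other than $z(w)$ and~$z(w^+)$.
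Also, $z(w)=w$ when $|w|=n$.
This proves~(i).
Property~(iii) follows from Lemma~\ref{l-cut}.

To prove~(ii), let $I\in\cP_j$.
By~\eqref{e-link}, at most two links of level at most~$j$ meet~$I$.
Now let $\{\mu(u),\mu(u^+)\}$ be a link of level $\ell>j$ with exactly one end in~$I$.
Then $\mu(u)\leq z<\mu(u^+)$, where~$z$ is one of the at most two cut points that delimit~$I$.
So the prefix of~$z$ of length~$\ell$ is $u$ or~$u^+$.
It follows that the link is determined by $z$ and~$\ell$, and that the $\ell$th letter of~$z$ is $3$ or~$0$.
Hence the prefix of~$z$ of length $\ell-1\geq j$ is not regular for~$z$.
For each~$z$, this happens for at most~$c$ values of~$\ell$.\qed
\end{proof}

It remains to account for the attached paths.
They are too long for a fixed formula to follow, so Lemma~\ref{l-gaifman} allows us to replace them by colours.

\begin{theorem}\label{t-upper}
Every stable class that~$\cG$ transduces has bounded clique-width.
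\end{theorem}

\begin{proof}
Fix a transduction, given by $t$, $\delta_i$ and~$\varphi_{ij}$, and fix an integer~$h$.
Let~$H$ be a graph that it produces from a member of~$\cG$, and suppose that the adjacency matrix of~$H$ has no ladder of length~$h$.
In this proof, {\em bounded} means bounded in terms of the transduction and~$h$.
By Lemma~\ref{l-os}, it suffices to show that $\rw(H)$ is bounded.

An induced subgraph can be specified by one additional predicate, to which all formulas are then restricted.
So we may assume that~$H$ is produced from a colouring of~$G_n$ itself.
Let~$\Phi$ consist of the~$t^2$ formulas $\delta_i(x)\wedge\delta_j(y)\wedge\varphi_{ij}(x,y)$.
For $\varphi\in\Phi$, the matrix~$M_\varphi$ is a submatrix of the adjacency matrix of~$H$ with zero rows and columns added.
Let $r$ and~$q_0$ be given by Lemma~\ref{l-gaifman}.
We may assume that $n>3r+1$, since otherwise~$H$ has a bounded number of vertices.

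The {\em depth} of a vertex of~$G_n$ is its distance from~$\Sigma^n$.
For $x\in\Sigma^n$, we write~$x^{(i)}$ for the vertex of depth~$i$ in~$S(x)$, if there is one.
A vertex is {\em shallow} if its depth is at most $2r+1$, and {\em deep} otherwise.

We give~$Q_n$ a new colouring.
The new colours of~$x$ record whether~$x$ is an end of a link, and the original colours of those of the vertices $x^{(0)},\ldots,x^{(3r+1)}$ that exist.
The new palette has bounded size.

\clm{1}{For all $\varphi\in\Phi$ and $0\leq i,j\leq 2r+1$ there is a formula $\psi_{\varphi,i,j}(x,y)$ of bounded quantifier rank that holds in the recoloured~$Q_n$ if and only if $x^{(i)}$ and~$y^{(j)}$ exist and $\varphi(x^{(i)},y^{(j)})$ holds in~$G_n$.}
Let~$G'$ be the subgraph of~$G_n$ induced by the vertices of depth at most $3r+1$.
For a shallow vertex~$u$, the set~$B_r(u)$ is the same in~$G'$ as in~$G_n$.
Take the formula~$\varphi'$ of Lemma~\ref{l-gaifman} and restrict its quantifiers to $B_r(x)\cup B_r(y)$.
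The resulting formula has bounded quantifier rank, and on shallow pairs its value in~$G'$ equals that of~$\varphi$ in~$G_n$.

Since $n>3r+1$, the graph~$G'$ is just~$Q_n$ with a pendant path of length $3r+1$ at every end of a link.
Thus $x^{(a)}$ and~$y^{(b)}$ are adjacent in~$G'$ if and only if either $a=b=0$ and $x,y$ are adjacent in~$Q_n$, or $x=y$ and $|a-b|=1$.
The existence and the colours of~$x^{(a)}$ can be read from the new colours of~$x$.
We may therefore replace each quantifier over~$G'$ by a disjunction or conjunction, over the possible depths, of quantifiers over~$Q_n$.
This does not increase the quantifier rank, and the claim follows.

\clm{2}{Let $\varphi\in\Phi$ and $Z\subseteq V(G_n)$.
Let $Z_0$ and~$Z_1$ be the sets of shallow vertices inside and outside~$Z$, and let~$m$ be the number of edges of attached paths with exactly one end in~$Z$.
Then
\[
\rho_{M_\varphi}(Z)\leq\rk M_\varphi[Z_0,Z_1]+(2r+1)m+3p_0,
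\]
where~$p_0$ is the number of $q_0$-types of single vertices for the original palette.}
From $M_\varphi[Z,V(G_n)\setminus Z]$, delete every row~$u$ that is joined to a vertex outside~$Z$ by a subpath of an attached path of length at most $2r+1$.
This removes at most $(2r+1)m$ rows.
Divide the remaining matrix into four blocks, according to whether the row and the column are shallow or deep.
One block is a submatrix of $M_\varphi[Z_0,Z_1]$.

Let $(u,v)$ be a position in one of the other three blocks, so that $u$ or~$v$ is deep.
Every path of length at most $2r+1$ that starts at a deep vertex stays inside an attached path.
As the row~$u$ was not deleted, the distance between $u$ and~$v$ exceeds $2r+1$.
So $B_r(u)$ and~$B_r(v)$ are disjoint and anti-complete to each other.
By Lemma~\ref{l-gaifman}, the entry $M_\varphi(u,v)$ is determined by $\tp_{q_0}(G_n[B_r(u)],u)$ and $\tp_{q_0}(G_n[B_r(v)],v)$.
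Hence each of these three blocks has at most~$p_0$ distinct rows, and the claim follows.

\medskip
\noindent
The matrix of each formula~$\psi_{\varphi,i,j}$ is again a submatrix of the adjacency matrix of~$H$ with zero rows and columns added, so it has no ladder of length $h+2$.
Apply Lemma~\ref{l-partitions} to the recoloured~$Q_n$, with $h+2$ in place of~$h$ and with~$q$ equal to the bound from Claim~1.
Let~$\mathcal{F}$ be the family consisting of
\begin{itemize}
\item the set~$V(G_n)$ and the sets~$S(I)$, where~$I$ is a part of some~$\cP_j$;
\item the initial segments $\{x^{(0)},\ldots,x^{(i)}\}$ of the stalks; and
\item all sets of size one.
\end{itemize}

We check that $\rho_{M_\varphi}(Z)$ is bounded for all $\varphi\in\Phi$ and $Z\in\mathcal{F}$, using Claim~2.
Suppose that $Z=S(I)$.
Then $m\leq 2c+2$ by Lemma~\ref{l-partitions}(ii).
Dividing $M_\varphi[Z_0,Z_1]$ according to depths gives $(2r+2)^2$ blocks, each of rank at most~$2c'$ by Claim~1 and Lemma~\ref{l-partitions}(iii).
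If~$Z$ is an initial segment of a stalk, then $m\leq 1$ and $|Z_0|\leq 2r+2$.
The other cases are trivial.
Let $C\geq 1$ be a common bound.

By Lemma~\ref{l-partitions}(i), every member of~$\mathcal{F}$ with at least two vertices is a disjoint union of at most eight smaller members.
So~$V(G_n)$ can be recursively split into two parts, down to single vertices, in such a way that every set~$Z$ obtained satisfies $\rho_{M_\varphi}(Z)\leq 8C$ for all $\varphi\in\Phi$.
Replace each such set~$Z$ by $\{(v,i)\in V(H)\mid v\in Z\}$.
This set has cut-rank at most~$8Ct^2$ in~$H$.
A single vertex of~$G_n$ is replaced by at most~$t$ vertices of~$H$, which we split arbitrarily.
After discarding empty sets, we conclude that $\rw(H)\leq 8Ct^2$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{t-main}]
The class~$\cG$ is hereditary by definition.
Statements (i), (ii) and~(iv) are given by Theorem~\ref{t-lower}, Theorem~\ref{t-upper} and Lemma~\ref{l-tww}, respectively.
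Weakly sparse classes are stable, so (iii) follows from (ii) and Lemma~\ref{l-gw}.\qed
\end{proof}

The example can be moved into several familiar classes.

\begin{corollary}\label{c-split}
The class in Theorem~\ref{t-main} can be chosen to consist of bipartite graphs, of split graphs, or of complements of bipartite graphs.
\end{corollary}

\begin{proof}
We use a standard bipartite encoding (see~\cite{CO07}).
Given~$G$, replace each vertex~$v$ by a path $v_1v_2v_3v_4$, and each edge~$uv$ by the two edges $u_1v_4$ and~$v_1u_4$.
The result is bipartite, with sides given by the parity of the subscript.
Complementing one side gives a split graph, and complementing both sides gives the complement of a bipartite graph.
Apply one of these three constructions to all of~$\cG$, and let~$\cG'$ be the hereditary closure of the result.
If the subscripts are used as colours, then~$G$ can be recovered by a fixed formula.
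So each of $\cG$ and~$\cG'$ transduces the other.
Transductions compose, and they preserve boundedness of clique-width~\cite{CE12} and of twin-width~\cite{BKTW22}.
Hence~$\cG'$ satisfies (i)--(iv).\qed
\end{proof}

\section{State of the Art and Future Work}\label{s-state}

Together with earlier work, Theorem~\ref{t-main} gives the following picture.
Unbounded shrub-depth always has a sparse first-order witness, namely the class of paths~\cite{OPS25}.
Unbounded clique-width always has a sparse witness in monadic second-order logic with parity, namely the class of grids~\cite{CO07}.
However, it need not have a sparse, or even a stable, first-order witness, and this happens already for classes of bounded twin-width.
In particular, taking induced subgraphs and applying a bounded number of subgraph and bipartite complementations cannot turn the graphs of~$\cG$ into arbitrarily large subdivided walls or their line graphs.

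\subsection{Well-Quasi-Ordering}

The ends of an attached path are at distance at most~$2$ in~$Q_n$, so~$\cG$ contains arbitrarily long induced cycles.
Thus~$\cG$ is not well-quasi-ordered by the induced subgraph relation: the antichain of cycles is present even though the walls are not.
Our example therefore has no bearing on the conjecture, studied in~\cite{DLP16}, that well-quasi-ordered classes with finitely many forbidden induced subgraphs have bounded clique-width.
We do not know whether either of these two hypotheses brings the walls back.

\begin{oproblem}
Does Conjecture~\ref{c-wall} hold for hereditary classes that are:
\begin{enumerate}[(i)]
\item well-quasi-ordered by the induced subgraph relation;
\item defined by finitely many forbidden induced subgraphs?
\end{enumerate}
\end{oproblem}

\subsection{Stability and Counting}

Our proof rests on two features.
The first is that the cut at a cut point has large rank only because of long ladders (Lemma~\ref{l-cut}).
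The method therefore cannot produce a stable counterexample.

\begin{oproblem}
Does Conjecture~\ref{c-wall} hold for stable classes?
\end{oproblem}

The second is the weakness of first-order logic, which can neither count the layers in Lemma~\ref{l-comp} nor follow an attached path.
For this reason our argument says nothing about monadic second-order logic, and it does not contradict Seese's conjecture.
It also leaves room for the following repair of Conjecture~\ref{c-wall}, which would strengthen the theorem of Courcelle and Oum.

\begin{oproblem}
Does Conjecture~\ref{c-wall} hold if the formulas of a transduction may also use the quantifier ``there is an even number of vertices such that''?
\end{oproblem}

\end{document}
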